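\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\va}{\boldsymbol{\alpha}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ret}{{\rm ret}}
\newcommand{\adv}{{\rm adv}}
\newcommand{\free}{{\rm free}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\hf}{h_{\rm f}}
\newcommand{\Rf}{R_{\rm f}}
\newcommand{\HD}{H^{\rm D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\ran}{ran}

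\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Poincar\'e invariant unitary dynamics for two directly interacting Dirac particles on all of Minkowski spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Multi-time integral equations describe particles that interact directly, with a time delay and without fields. Their solutions have so far been constructed only on spacetimes with a beginning in time, and these solutions were not shown to conserve probability. We remove both restrictions for two Dirac particles in 1+3 dimensions and the retarded kernels $\Gamma\,\theta(z^0)\delta(z^2-\ell^2)$, where $z=x_1-x_2$. For every $\ell>0$, every coupling strength and every invariant matrix $\Gamma$ with the natural symmetry, including the electromagnetic $\gamma_1^\mu\gamma_{2\mu}$, the Cauchy problem is well posed in $L^2$ at every time. The solutions carry a unitary representation of the Poincar\'e group and have total probability one on every Cauchy surface. In the non-relativistic limit they obey the two-body Schr\"odinger equation, whose potential is Coulomb's for $\ell\to0$. For the equal-chirality part of $\gamma_1^\mu\gamma_{2\mu}$ we also take $\ell\to0$ in the relativistic theory, without renormalization. The result is a unitary, Poincar\'e invariant dynamics with interaction exactly on the light cone. Its bound states follow an exact Balmer formula.
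\end{abstract}

\section{Introduction}

A covariant wave function of two particles depends on one point of Minkowski spacetime $\M$ for each particle. For Dirac particles it is a map $\psi:\M\times\M\to\CC^4\otimes\CC^4$, on which a Poincar\'e transformation acts by
\be
\psi'(x_1,x_2)=S[\Lambda]\otimes S[\Lambda]\;\psi\big(\Lambda^{-1}(x_1-a),\Lambda^{-1}(x_2-a)\big).
\label{eq:trafo}
\ee
Without interaction, $D_1\psi=D_2\psi=0$, where $D_k=i\gamma_k^\mu\partial_{k,\mu}-m_k$. Invariant interaction potentials cannot be added to this system consistently \cite{PT,DN}. Lienert \cite{L18} therefore proposed the integral equation
\be
\psi=\psi^\free+S_1^\ret S_2^\ret(K\psi).
\label{eq:inteq}
\ee
Here $\psi^\free$ is a free solution, $S_k^\ret$ is convolution in $x_k$ with the retarded Green's function of $D_k$, and $K$ is a Poincar\'e invariant kernel, ideally concentrated on the light cone. The question behind this program is whether such an equation defines a quantum theory. That requires an interacting dynamics on all of spacetime which is Poincar\'e invariant, conserves probability and reproduces the Coulomb force at low velocities.

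\paragraph{Previous results.} Lienert and Tumulka \cite{LT1,LT2} proved existence and uniqueness for Klein--Gordon particles. Lienert and N\"oth did so for Dirac particles with small, twice differentiable, scalar kernels \cite{LN1}, and for Klein--Gordon particles with $K\propto\delta((x_1-x_2)^2)$ \cite{LN2}. All these theorems use a spacetime that begins at some time, either a half space or a cosmological model with a Big Bang. Poincar\'e invariance is then lost, and the solutions are found in spaces that allow growth in time. Singular and matrix-valued kernels for Dirac particles are left as central open problems in \cite{LN1}.

The closest work to ours is Lienert's paper \cite{L22}. He singles out the retarded half of the light cone kernel and shows, by a computation with propagators, that solutions of \eqref{eq:inteq} with this kernel conserve probability on all Cauchy surfaces. The existence of such solutions is not established there.

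\paragraph{Goal of the paper.} We construct a dynamics with all the properties listed above. Our kernels are supported where $x_1$ lies to the future of $x_2$ at proper time distance $\ell\geq0$. For $\ell=0$ this is the support of the kernel in \cite{L22}. A value $\ell>0$, which may be arbitrarily small, is an invariant modification in the spirit of Feynman's classical cutoff \cite{Fey}. We treat all spin structures for $\ell>0$, and the equal-chirality part of the electromagnetic one for $\ell=0$. No theorem has a smallness assumption.

The argument does not iterate \eqref{eq:inteq}. The relative positions $x_1-x_2$ at which the particles interact form an achronal surface, and below this surface $\psi$ is a free solution in $x_2$. The entire history that enters the interaction can thus be recovered from the wave function at equal times. The equation turns into a Dirac equation in $x_1$ alone, whose mass term is an operator on the Hilbert space of particle~2. We prove that this operator is self-adjoint and Lorentz invariant. For the light cone limit we compute its resolvent in closed form.

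\paragraph{Related ideas.} A classical counterpart of the reduction is known: Fokker actions with a one-sided Green's function admit a Hamiltonian description, see \cite{DST}. Keeping one particle on its mass shell is the idea of Gross's spectator equation \cite{Gross}, where it is a prescription. Here it follows from \eqref{eq:inteq}. The Schr\"odinger-type equation that governs our bound states has the form of Todorov's quasipotential equation \cite{Tod}. Exact spectra for a scalar Bethe--Salpeter equation with retarded propagators appear in \cite{ST}. The Bakamjian--Thomas method \cite{BT} also gives interacting representations of the Poincar\'e group, but not a wave function that obeys both \eqref{eq:trafo} and a Born rule on Cauchy surfaces.

\paragraph{Overview.} Sec.~\ref{sec:setting} specifies the kernels and the notion of solution. Sec.~\ref{sec:results} states the three theorems, and Sec.~\ref{sec:proofs} proves them. Sec.~\ref{sec:outlook} describes what remains open.

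\section{Setting of the problem}\label{sec:setting}

\subsection{The interaction kernels}

Throughout, $m_1,m_2>0$, the metric has signature $(+,-,-,-)$, and $\Lambda$ ranges over $SL(2,\CC)$. We write $x_k=(t_k,\vx_k)$, $\beta_k=\gamma_k^0$, $\alpha_k^\mu=\gamma_k^0\gamma_k^\mu$ and $\HD_k=-i\va_k\cdot\nabla_k+\beta_km_k$. For $\ell\geq0$ put
\[
z=x_1-x_2,\qquad r=|\vz|,\qquad \omega=\sqrt{r^2+\ell^2},\qquad s=z^0-\omega .
\]
We use $(x_1,\vz,s)$ as coordinates on $\M\times\M$. The kernels are
\be
K_\ell=2i\,\Gamma\,\theta(z^0)\,\delta(z^2-\ell^2)=i\,\Gamma\,\omega^{-1}\delta(s).
\label{eq:kernel}
\ee
A constant matrix $\Gamma$ is called \emph{admissible} if it commutes with all $S[\Lambda]\otimes S[\Lambda]$ and $G:=\beta_1\beta_2\Gamma$ is Hermitian. The latter is the symmetry condition of \cite{L22}. The main examples, with $\lambda\in\R$, are
\be
\Gamma_{\rm em}=\lambda\,\gamma_1^\mu\gamma_{2\mu},\qquad
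\Gamma_{\rm ch}=\tfrac{\lambda}{4}\,\gamma_1^\mu\gamma_{2\mu}\,(1+\gamma_1^5\gamma_2^5).
\ee
Up to normalization, $\Gamma_{\rm ch}$ is $\Gamma_{\rm em}$ restricted to pairs of equal chirality. Equivalently, it is a vector plus an axial vector coupling of equal strength.

\subsection{The equation without a cutoff in time}

Applying $D_1$ or $D_2$ to \eqref{eq:inteq} removes $\psi^\free$ and gives the integro-differential form of the equation \cite{L18}:
\be
D_1\psi=S_2^\ret(K_\ell\psi),\qquad D_2\psi=S_1^\ret(K_\ell\psi).
\label{eq:system}
\ee
This system refers neither to a frame nor to an initial time.

On distributions $F$ supported in $\{s\geq0\}$, the convolutions $S_1^\ret$ and $S_2^\adv$ only involve compact causal diamonds. They are thus well defined and continuous, and they preserve the support condition. The convolution $S_2^\ret F$ reaches into the infinite past. For $F$ supported in $\{s=0\}$ we define it as the distributional limit of $S_2^\ret(\chi(z^0/b)F)$ as $b\to\infty$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. It is supported in $\{s\leq0\}$.

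Let $\ell>0$ and $\HH=L^2(\R^6,\CC^{16})$. By a \emph{solution} we mean a function $\psi$ such that
\begin{enumerate}
\item[(S1)] $\psi$ is a continuous function of $s\in\R$ with values in $L^2_\loc(\R^7)$, so that $K_\ell\psi$ is defined;
\item[(S2)] \eqref{eq:system} holds on $\M\times\M$ in the sense of distributions;
\item[(S3)] the equal-time wave function $\varphi(t)=\psi(t,\cdot,t,\cdot)$ belongs to $C(\R,\HH)$.
\end{enumerate}
The restriction in (S3) exists as a distribution, because $D_2\psi=0$ on $\{s<0\}$, which is a neighborhood of $\{t_1=t_2\}$.

\section{Results}\label{sec:results}

\subsection{Dynamics on Minkowski spacetime}

\begin{theorem}[Existence, covariance and conservation of probability]\label{thm:main}
Let $\ell>0$ and let $\Gamma$ be admissible.
\begin{enumerate}
\item[(a)] For every $\varphi_0\in\HH$ there is exactly one solution with $\varphi(0)=\varphi_0$. It satisfies $\varphi(t)=e^{-itH_\ell}\varphi_0$, where $H_\ell=\HD_1+\HD_2+\widehat V$ is essentially self-adjoint on $C_c^\infty(\R^6,\CC^{16})$ and $\widehat V$ is given in \eqref{eq:Vhat}.
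\item[(b)] The transformation \eqref{eq:trafo} maps solutions to solutions. The induced action on $\varphi_0$ is a strongly continuous unitary representation of the covering group of the proper orthochronous Poincar\'e group.
\item[(c)] For every smooth spacelike Cauchy surface $\Sigma\subset\M$,
\be
\int_{\Sigma\times\Sigma}\overline\psi\,\gamma_1^\mu\gamma_2^\nu\,\psi\;d\Sigma_\mu(x_1)\,d\Sigma_\nu(x_2)=\|\varphi_0\|^2 .
\label{eq:born}
\ee
The restriction to $\Sigma\times\Sigma$ is defined for a dense set of data and extended by continuity.
\item[(d)] For $t_0\in\R$ let $\psi^\free_{t_0}$ be the free solution with Cauchy data $\varphi(t_0)$ at time $t_0$. Then
\be
\psi=\psi_{t_0}^\free+S_1^\ret S_2^\ret\big(\theta(t_1-t_0)K_\ell\psi\big)\qquad\text{for }t_1,t_2>t_0.
\label{eq:inteqt0}
\ee
\end{enumerate}
\end{theorem}

\paragraph{Remarks.}
\begin{enumerate}
\item By (a) and (b), Cauchy data can be prescribed at any time and in any frame. In \cite{LN1} they can be prescribed only at the beginning of time.
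\item Conversely, \eqref{eq:inteqt0} for all $t_0$ implies \eqref{eq:system}. The norm of $\psi_{t_0}^\free$ is independent of $t_0$, so it converges weakly along a sequence $t_0\to-\infty$. This gives \eqref{eq:inteq} on all of $\M\times\M$, with an improper time integral. As in the non-relativistic Coulomb problem, one cannot expect the limit $\psi^\free$ to determine $\psi$. This is why we parametrize solutions by Cauchy data.
\item For $\Gamma_{\rm em}$, the operator $\widehat V$ couples particle 1 to the retarded potential generated by the current operator of particle 2. It acts on both particles and conserves total momentum. It is not a multiplication operator, so the no-go theorems \cite{PT,DN} do not apply.
\end{enumerate}

\subsection{Interaction exactly on the light cone}

\begin{theorem}[The light cone limit]\label{thm:cone}
Let $\Gamma=\Gamma_{\rm ch}$ with any $\lambda\in\R$. Let $\psi_\ell$ be the solution with data $\varphi_0\in\HH$.
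\begin{enumerate}
\item[(a)] As $\ell\to0$, $e^{-itH_\ell}$ converges strongly to a unitary group $e^{-itH_0}$. In the sense of distributions, $\psi_\ell$ converges to a limit $\psi$, and $K_\ell\psi_\ell$ converges to a limit $K_0\psi$ supported on the light cone. The limits satisfy \eqref{eq:system}. On spacelike configurations $\psi$ is a function, with equal-time values $e^{-itH_0}\varphi_0$.
\item[(b)] Parts (b) and (c) of Theorem~\ref{thm:main} hold for these light cone solutions.
\item[(c)] Let $\lambda<0$. At total momentum zero, the eigenvalues of $H_0$ in the interval $(|m_1-m_2|,\,m_1+m_2)$ are exactly the numbers $M_n$ given by
\be
M_n^2=(m_1+m_2)^2-\frac{4m_1m_2\,\lambda^2}{4n^2+\lambda^2},\qquad n=1,2,\dots
\label{eq:balmer}
\ee
The multiplicity of $M_n$ is $n^2$. At total momentum $\vP$, $\sqrt{M_n^2+\vP^2}$ is an eigenvalue with the same multiplicity.
\end{enumerate}
\end{theorem}

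\paragraph{Remarks.}
\begin{enumerate}
\item The function $\psi$ need not be continuous across the light cone, so the product $K_0\psi$ requires a definition. Away from $z=0$, formula \eqref{eq:product} expresses it through $\psi$ alone. It is the ordinary product wherever $\psi$ is continuous.
\item Expanding \eqref{eq:balmer} gives Bohr's formula with the reduced mass,
\[
M_n=m_1+m_2-\frac{m_1m_2}{m_1+m_2}\,\frac{\lambda^2}{2n^2}+O(\lambda^4).
\]
\end{enumerate}

\subsection{The non-relativistic limit}

To restore the speed of light, replace $m_k$ by $m_kc$ and $\Gamma$ by $\Gamma/c$, and multiply $H_\ell$ by $c$. Call the result $H_\ell^{(c)}$. Let $P_\uparrow=\frac14(1+\beta_1)(1+\beta_2)$.

\begin{theorem}[Schr\"odinger limit]\label{thm:nr}
Let $\ell>0$, let $\Gamma$ be admissible and let $\varphi_0\in P_\uparrow\HH$. As $c\to\infty$,
\[
e^{-it(H_\ell^{(c)}-(m_1+m_2)c^2)}\varphi_0\to e^{-itH_{\rm S}}\varphi_0\quad\text{in }\HH,\qquad
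H_{\rm S}=-\frac{\Delta_1}{2m_1}-\frac{\Delta_2}{2m_2}+\frac{P_\uparrow GP_\uparrow}{\sqrt{|\vx_1-\vx_2|^2+\ell^2}} .
\]
\end{theorem}

For $\Gamma_{\rm em}$ the numerator is $\lambda$. As $\ell\to0$, $H_{\rm S}$ then converges to the Coulomb Hamiltonian on the common domain $H^2$, and hence in the strong resolvent sense. For $\Gamma_{\rm ch}$ the numerator is $\lambda$ times the projection onto the spin singlet.

\section{Proofs}\label{sec:proofs}

We use standard properties of the free Dirac equation \cite{Tha}: finite propagation speed, conservation of the current, and Poincar\'e covariance. The index $\ell$ is dropped when it is fixed.

\subsection{Free solutions on the hyperboloid}

Let $\hh=L^2(\R^3_{\vz},\CC^{16})$, and let $\hh^{\pm1}$ be the Sobolev spaces of order $\pm1$. We identify $\HH$ with $L^2(\R^3,\hh)$ by
\[
\Phi(t,\vx_1)(\vz)=\varphi(t,\vx_1,\vx_1-\vz).
\]
In these variables $\vP=-i\nabla_{\vx_1}$ is the total momentum. With $\vp=-i\nabla_\vz$ put
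\[
\eta_1=\va_1\cdot\vp+\beta_1m_1,\qquad \eta_2=-\va_2\cdot\vp+\beta_2m_2,\qquad \hf=\eta_1+\eta_2 .
\]
Then $\HD_1=\va_1\cdot\vP+\eta_1$ and $\HD_2=\eta_2$. Let $\cD_k=\beta_kD_k=i\partial_{t_k}-\HD_k$, with inverses $\cS_k^{\ret/\adv}=S_k^{\ret/\adv}\beta_k$.

For $\phi\in\hh^{-1}$ put $u_\phi(z)=(e^{iz^0\eta_2}\phi)(\vz)$. For an $\hh^{-1}$-valued function or distribution $\Phi$ on $\M$ put $u_\Phi(x_1,x_2)=u_{\Phi(x_1)}(x_1-x_2)$. Then
\be
\cD_2u_\Phi=0,\qquad \cD_1u_\Phi=u_{(i\alpha_1^\mu\partial_\mu-\hf)\Phi}.
\label{eq:Du}
\ee
Finally, with $\vw=\nabla\omega=\vz/\omega$, define
\[
(T\phi)(\vz)=u_\phi(\omega(\vz),\vz),\qquad B_k=1-\va_k\cdot\vw,\qquad L=B_2\eta_1+B_1\eta_2 .
\]
Note that $\ell^2/(2\omega^2)\leq B_k\leq2$.

\begin{lemma}\label{lem:trace}
Let $\ell\geq0$.
\begin{enumerate}
\item[(i)] $T_\ell$ is bounded on $\hh^1$, uniformly in $\ell$, and $T_\ell\phi\to T_0\phi$ weakly in $\hh^1$ as $\ell\to0$.
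\item[(ii)] $B_2^{1/2}T$ extends to an isometry of $\hh$.
\item[(iii)] For $\ell>0$, $T$ is unitary from $\hh$ onto $L^2(\R^3,B_2\,d^3\vz)$. The space $\mathscr E:=T^{-1}C_c^\infty$ is contained in $C_c^\infty$, and $B_2T\hf=LT$ on it.
\item[(iv)] The bounded operators $J_\ell=(B_2T_\ell)^*$ converge strongly to $J_0$. For $\ell>0$, $J_\ell=T_\ell^{-1}$ on $\hh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty$ be supported in $\{r\leq a\}$, and let $u=u_\phi$.

(i) The components of $u$ solve the Klein--Gordon equation. The energy flux density through a graph $z^0=f(\vz)$ with $|\nabla f|\leq1$ is
\[
|\nabla u+\nabla f\,\partial_0u|^2+(1-|\nabla f|^2)|\partial_0u|^2+m_2^2|u|^2 .
\]
Apply conservation of energy to $f=\min(\omega+s,b)$ and let $b\to\infty$. For each $s\in\R$ this gives
\be
\int\big(|\nabla_\vz[u(\omega+s,\vz)]|^2+m_2^2|u(\omega+s,\vz)|^2\big)\,d^3\vz\leq2\|\eta_2\phi\|^2 .
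\label{eq:energy}
\ee
The case $s=0$ is the bound. Weak convergence follows from the bound and the continuity of $u$.

(ii) Conservation of the current $(u^\dagger u,u^\dagger\va_2u)$ gives, for $b>\ell$,
\[
\|\phi\|^2=\int_{\omega<b}(T\phi)^\dagger B_2T\phi\,d^3\vz+\int_{\omega>b}|u(b,\vz)|^2d^3\vz .
\]
The last term decreases in $b$. Its integral over $b$ is the integral of $|u|^2$ over $\{\ell<z^0<\omega\}$. On this set $u$ vanishes unless $-a-\ell\leq s\leq0$. So the integral is finite by \eqref{eq:energy}, and the last term tends to $0$.

(iii) Given $\Xi\in C_c^\infty$, deform the hyperboloid outside the support of $\Xi$ into a spacelike Cauchy surface, and solve the Dirac equation with data $\Xi$. The solution is smooth and has compact spatial support. It vanishes on the rest of the hyperboloid, since distinct points of the hyperboloid are spacelike separated. Thus $\Xi\in TC_c^\infty$, and unitarity follows from (ii). The chain rule gives $\vp T=T\vp+\vw T\eta_2$, so
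\[
\eta_1T=T\eta_1+(\va_1\cdot\vw)T\eta_2,\qquad \eta_2T=B_2T\eta_2 .
\]
Therefore $LT=B_2T(\eta_1+\eta_2)$.

(iv) For $\Xi\in C_c^\infty(\R^3)$, apply the divergence theorem to $(u^\dagger\Xi,u^\dagger\va_2\Xi)$ on $\{0<z^0<\omega\}$. The result is
\[
J_\ell\Xi=\Xi-i\int_0^\infty e^{-i\tau\eta_2}\,1_{\{\omega>\tau\}}\,\eta_2\Xi\;d\tau .
\]
The integration range is bounded, and the right side converges as $\ell\to0$. Since $\|J_\ell\|\leq\sqrt2$, strong convergence follows. The last claim follows from (iii).
\end{proof}

We write $T^*:\hh^{-1}\to\hh^{-1}$ for the adjoint of $T:\hh^1\to\hh^1$ with respect to the pairing of $\hh$.

\begin{lemma}\label{lem:ret}
Let $\ell\geq0$, let $\rho$ be an $\hh^{-1}$-valued distribution in $x_1$, and let $F=i\rho\,\delta(s)$. Then $\cS_2^\ret F$ exists and equals $u_{T^*\rho}+\cS_2^\adv F$.
\end{lemma}

\begin{proof}
If $\rho$ has bounded support in $\vz$, Duhamel's formula gives
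\[
(\cS_2^\ret-\cS_2^\adv)F=\int_\R e^{i(z^0-\tau)\eta_2}\,\delta(\tau-\omega)\rho\;d\tau=u_{T^*\rho}.
\]
The multipliers $\chi(\omega/b)$ tend strongly to $1$ on $\hh^{-1}$. Hence $u_{T^*\rho}$ and $\cS_2^\adv F$ both converge when the cutoff is removed.
\end{proof}

\subsection{The internal Hamiltonian}

Let $\ell>0$ and $V=G/\omega$. The lower bound on $B_2$ shows that $VT$ is bounded on $\hh$. Hence
\be
\widehat V=T^*VT
\label{eq:Vhat}
\ee
is bounded from $\hh$ to $\hh^{-1}$ and, by duality, from $\hh^1$ to $\hh$. It is symmetric on $\hh^1$.

Define bounded operators $\pi(\Lambda)$ on $\hh$ by
\[
u_{\pi(\Lambda)\phi}(z)=S[\Lambda]\otimes S[\Lambda]\;u_\phi(\Lambda^{-1}z).
\]
Thus $\pi(\Lambda)$ is the product of $S[\Lambda]$ for particle 1 and the unitary Lorentz transformation of particle~2. It preserves $\hh^1$, is unitary for rotations, and satisfies
\be
\pi(\Lambda)^*\alpha_1^\mu\pi(\Lambda)=\Lambda^\mu{}_\nu\,\alpha_1^\nu .
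\label{eq:pialpha}
\ee
We call a self-adjoint operator $h$ on $\hh$ \emph{invariant} if $\pi(\Lambda)D(h)=D(h)$ and $\pi(\Lambda)^*h\pi(\Lambda)=h$ for all $\Lambda$.

Let $\vn=\vz/r$, $Q_k^\pm=\frac12(1\pm\va_k\cdot\vn)$ and $Q^{\epsilon\epsilon'}=Q_1^\epsilon Q_2^{\epsilon'}$. Then
\[
B_k=(1-|\vw|)Q_k^++(1+|\vw|)Q_k^-,\qquad \beta_kQ_k^\pm=Q_k^\mp\beta_k .
\]
The radial derivative enters $L$ as $-iN\partial_r$, where
\[
N=(B_2\va_1-B_1\va_2)\cdot\vn=(\va_1-\va_2)\cdot\vn=2Q^{+-}-2Q^{-+}.
\]
A \emph{sector} is a subspace of fixed total angular momentum. Its elements are functions of $r$ with values in a finite-dimensional space of smooth functions on the sphere. The operators $T$, $L$, $V$ and $Q_k^\pm$ preserve the sectors.

\begin{lemma}\label{lem:sa}
The operator $\hf+\widehat V$ is essentially self-adjoint on $\mathscr E$. Its closure $h_\ell$ is invariant and has the domain $\{\phi\in\hh:(\hf+\widehat V)\phi\in\hh\}$.
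\end{lemma}

\begin{proof}
Let $\zeta=\pm i$ and let $\phi$ be orthogonal to $(\hf+\widehat V-\bar\zeta)\mathscr E$. By rotation invariance we may assume that $\phi$ lies in a sector. By Lemma~\ref{lem:trace}(iii), $\Psi=T\phi$ satisfies
\be
(L+V)\Psi=\zeta B_2\Psi,\qquad \int\Psi^\dagger B_2\Psi<\infty,
\label{eq:defect}
\ee
in the sense of distributions. In particular $Q_2^-\Psi$ and $\Psi/r$ are square integrable on $\{r>1\}$.

Apply $Q^{--}$ to \eqref{eq:defect}. The radial derivative drops out because $Q^{--}N=0$. In the sector, the angular derivative terms are matrices of size $O(1/r)$, and so is $V$. We obtain, for $r>1$,
\[
m_1\beta_1Q^{+-}\Psi+m_2\beta_2Q^{-+}\Psi=\zeta Q^{--}\Psi+O(1/r)\Psi .
\]
Since $m_2>0$, it follows that $Q^{-+}\Psi$ is square integrable on $\{r>1\}$ as well. Hence $\Psi^\dagger N\Psi$ is integrable there.

Let $\chi_b=\chi(r/b)$ with $\chi$ real. We use Friedrichs' lemma \cite{Fri}: if a compactly supported $L^2$ function is mapped into $L^2$ by a first-order operator with smooth coefficients, then its mollifications converge in the graph norm. As $L+V$ is symmetric on $C_c^\infty$, the number $\langle\chi_b\Psi,(L+V)\chi_b\Psi\rangle$ is therefore real. This means that
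\[
\operatorname{Im}\zeta\int\chi_b^2\,\Psi^\dagger B_2\Psi=\int\chi_b\,(\partial_r\chi_b)\,\Psi^\dagger N\Psi .
\]
The right side tends to $0$ as $b\to\infty$, so $\Psi=0$. This proves essential self-adjointness. The stated domain is that of the adjoint of the operator on $\hh^1$.

We have $\hf=\alpha_1^\mu p_{2\mu}+\beta_1m_1$, where $p_2=(\eta_2,-\vp)$ is the four-momentum of particle 2. Moreover,
\[
\langle\phi,\widehat V\phi\rangle=\int\overline{u_\phi}\,\Gamma\,u_\phi\;2\theta(z^0)\delta(z^2-\ell^2)\,d^4z .
\]
Both expressions are Lorentz invariant, so $\pi^*(\hf+\widehat V)\pi=\hf+\widehat V$ on $\hh^1$. Since $\pi$ and $\pi^{-1}$ are bounded, the identity passes to the closure.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $h$ be an invariant self-adjoint operator on $\hh$. Let $H=\va_1\cdot\vP+h$ on $\HH$, defined as a direct integral over $\vP$, and let $\Phi(t)=e^{-itH}\Phi_0$. Then
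\[
\Phi'(x)=\pi(\Lambda)\,\Phi(\Lambda^{-1}(x-a))
\]
equals $e^{-itH}U(a,\Lambda)\Phi_0$, where $U$ is a strongly continuous unitary representation. Moreover, $u_{\Phi'}$ is the transform \eqref{eq:trafo} of $u_\Phi$, and $u_\Phi$ satisfies \eqref{eq:born}.
\end{lemma}

\begin{proof}
First let $\Phi_0\in C_c^\infty(\R^3,D(h))$. Spatial derivatives commute with $H$. So $\Phi$ lies in $C^1(\M,\hh)\cap C(\M,D(h))$, and it solves $i\alpha_1^\mu\partial_\mu\Phi=h\Phi$. The current $j^\mu=\langle\Phi,\alpha_1^\mu\Phi\rangle_\hh$ is conserved and satisfies $j^0\geq|\mathbf j|$. The divergence theorem on truncated cones shows that $\Phi$ is supported in the causal future and past of the support of $\Phi_0$. Consequently, the flux of $j$ through every Cauchy surface is $\|\Phi_0\|^2$.

By \eqref{eq:pialpha} and the invariance of $h$, the function $\Phi'$ solves the same equation. It has the same regularity and compact spatial support, so $\Phi'(t)=e^{-itH}\Phi'(0)$. Its current is the Poincar\'e transform of $j$, whence $\|\Phi'(0)\|=\|\Phi_0\|$. Also, $\Phi'(0)$ depends continuously on $(a,\Lambda)$.

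Convergence of data in $\HH$ implies convergence in $L^2_\loc(\M,\hh)$. Thus the isometries $U(a,\Lambda):\Phi_0\mapsto\Phi'(0)$ extend to $\HH$, and the formula for $\Phi'$ remains valid. This formula gives the group law and hence unitarity. The claim about $u_{\Phi'}$ is the definition of $\pi$.

For \eqref{eq:born}, integrate over $x_2\in\Sigma$ first. Since $u_\Phi$ is a free solution in $x_2$, the result is $j^\mu(x_1)$. The remaining integral is the flux of $j$ through $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $H_\ell=\va_1\cdot\vP+h_\ell$. The space $H^1(\R^3,\hh)\cap L^2(\R^3,D(h_\ell))$ is a core for $H_\ell$, as one sees by cutting off large $\vP$. By Lemma~\ref{lem:sa}, $C_c^\infty(\R^3)\otimes\mathscr E$ is dense in this space. So $H_\ell$ is essentially self-adjoint on $C_c^\infty(\R^6)$. Consequently, $\Phi\in C(\R,\HH)$ solves
\be
(i\alpha_1^\mu\partial_\mu-\hf)\Phi=T^*VT\Phi
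\label{eq:reduced}
\ee
in the sense of distributions if and only if $\Phi(t)=e^{-itH_\ell}\Phi(0)$. With $F=\beta_1\beta_2K_\ell\psi$, the system \eqref{eq:system} reads
\be
\cD_1\psi=\cS_2^\ret F,\qquad \cD_2\psi=\cS_1^\ret F .
\label{eq:system2}
\ee

\paragraph{Existence.} Let $\Phi(t)=e^{-itH_\ell}\Phi_0$ and $\rho=VT\Phi\in C(\R,\HH)$. Define
\be
F=i\rho\,\delta(s),\qquad \psi=u_\Phi+\cS_2^\adv\cS_1^\ret F .
\label{eq:solution}
\ee
The value of $u_\Phi$ at $s$ is $Te^{is\eta_2}\Phi$, which is continuous in $s$ with values in $L^2_\loc$. In the coordinates $(x_1,\vz,s)$,
\be
\cD_1=iB_1\partial_s+i\partial_{t_1}-\HD_1,\qquad \cD_2=-iB_2\partial_s-\HD_2 .
\label{eq:coords}
\ee
As $B_k>0$, both operators are symmetric hyperbolic with $s$ as the time variable. The distribution $\cS_1^\ret F$ vanishes for $s<0$, and for $s>0$ it is the solution of the homogeneous equation with data $B_1^{-1}\rho$. By the local energy estimate it is locally bounded in $s$ with values in $L^2_\loc$. By Duhamel's formula, the second term of $\psi$ is then continuous in $s$ and vanishes for $s\leq0$.

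Thus (S1) and (S3) hold, and $\psi|_{s=0}=T\Phi$. The last identity says that $F=\beta_1\beta_2K_\ell\psi$. By \eqref{eq:Du}, \eqref{eq:reduced} and Lemma~\ref{lem:ret},
\[
\cD_2\psi=\cS_1^\ret F,\qquad \cD_1\psi=u_{T^*\rho}+\cS_2^\adv F=\cS_2^\ret F .
\]

\paragraph{Uniqueness.} Let $\psi$ be any solution, and let $\Phi$ be its equal-time wave function. We have $\cD_2\psi=0$ on $\{s<0\}$. For fixed $x_1$, the plane $z^0=0$ is a Cauchy surface for this region. Hence $\psi=u_\Phi$ there, and (S1) gives $F=iVT\Phi\,\delta(s)$.

On $\{s<0\}$ we have $\cS_2^\adv F=0$. By \eqref{eq:Du} and Lemma~\ref{lem:ret}, the first equation of \eqref{eq:system2} restricted to $z^0=0$ is then \eqref{eq:reduced}. So $\Phi$ and $F$ are determined by $\varphi_0$. Finally, $\psi-u_\Phi$ vanishes for $s<0$ and is mapped to $\cS_1^\ret F$ by $\cD_2$. This forces \eqref{eq:solution} and proves (a).

\paragraph{Parts (b), (c) and (d).} Formula \eqref{eq:solution} reads $\psi=u_\Phi+S_2^\adv S_1^\ret(K_\ell u_\Phi)$. The kernel and the Green's functions are Poincar\'e invariant, so (b) follows from Lemma~\ref{lem:cov}. So does (c), because $\Sigma\times\Sigma\subset\{s<0\}$, where $\psi=u_\Phi$.

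For (d), note that points with $t_1=t_0<t_2$ lie in $\{s<0\}$. Near them $\psi$ and $\cD_1\psi$ are continuous in $t_1$ with values in distributions. For $t_2>t_0$ we therefore have
\[
\cD_1\big(\theta(t_1-t_0)\psi\big)=i\delta(t_1-t_0)\,e^{-i(t_2-t_0)\HD_2}\varphi(t_0)+\cS_2^\ret\big(\theta(t_1-t_0)F\big).
\]
Applying $\cS_1^\ret$ gives \eqref{eq:inteqt0}. \qed

\subsection{Proof of Theorem \ref{thm:cone}}

\paragraph{Spin algebra.} Write $\va_k=\gamma_k^5\boldsymbol\sigma_k$, where $\boldsymbol\sigma_k$ are the $4\times4$ spin matrices. For $\Gamma_{\rm ch}$ we then find
\[
G=2\lambda\Pi,\qquad \Pi=\tfrac14(1-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2)\cdot\tfrac12(1+\gamma_1^5\gamma_2^5).
\]
So $\Pi$ is the orthogonal projection onto the spin singlets of equal chirality. It has rank two and commutes with $\beta_1\beta_2$, which exchanges the two chiralities. Choose an orthonormal basis $e_\sigma$, $\sigma=\pm1$, of $\ran\Pi$ with $\beta_1\beta_2e_\sigma=\sigma e_\sigma$. Then
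\be
\va_2e_\sigma=-\va_1e_\sigma,\qquad \beta_2e_\sigma=\sigma\beta_1e_\sigma,\qquad \Pi\beta_1\Pi=\Pi\va_1\Pi=\Pi\beta_1\va_1\Pi=0 .
\label{eq:algebra}
\ee
The last identities hold because $\beta_1$ flips one chirality and $\va_1$ maps singlets to triplets. It follows that
\be
(B_1+B_2)e_\sigma=2e_\sigma,\qquad (B_1-B_2)\beta_1e_\sigma=0,\qquad Q^{++}\Pi=Q^{--}\Pi=0 .
\label{eq:algebra2}
\ee
Let $\mathfrak x=L^2(\R^3,\ran\Pi)$ and $\tau_\ell=\omega^{-1/2}\Pi T_\ell$, so that $\widehat V=2\lambda\tau_\ell^*\tau_\ell$. By Lemma~\ref{lem:trace}(i) and Hardy's inequality, $\tau_\ell:\hh^1\to\mathfrak x$ is uniformly bounded for $\ell\geq0$, and it converges weakly to $\tau_0$.

\paragraph{The resolvent.} The spectrum of $\hf$ consists of the values $\pm\sqrt{\vp^2+m_1^2}\pm\sqrt{\vp^2+m_2^2}$. It does not meet the set
\[
I=\{\zeta\in\R:\ |m_1-m_2|<|\zeta|<m_1+m_2\}.
\]
For $\zeta\in I$ let $\Rf(\zeta)=(\hf-\zeta)^{-1}$. It commutes with $\eta_2$, so it is bounded on $\hh^{\pm1}$. Put $\mu_\sigma=m_1-\sigma m_2$ and
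\[
E_1=\frac{\zeta^2+m_1^2-m_2^2}{2\zeta},\qquad E_2=\zeta-E_1,\qquad
\kappa^2=m_k^2-E_k^2=\frac{(\mu_-^2-\zeta^2)(\zeta^2-\mu_+^2)}{4\zeta^2},
\]
with $\kappa>0$. We also need the first-order operators
\[
Y_\sigma=\tfrac12(\zeta^2-\mu_\sigma^2)+(E_2m_1+\sigma E_1m_2)\beta_1+(\zeta+\mu_\sigma\beta_1)\,\va_1\cdot\vp .
\]
For $\ell\geq0$ and $g\in\mathfrak x$ pointwise parallel to $e_\sigma$, define
\begin{align}
C_\ell\, g&=(\vp^2+\kappa^2)^{-1/2}e^{-iE_2\omega}\omega^{-1/2}g,&
X_\ell\, g&=\tfrac1{2\zeta}\,e^{iE_2\omega}\,Y_\sigma(\vp^2+\kappa^2)^{-1/2}C_\ell\, g,\nonumber\\
W_\ell\, g&=\frac{\zeta^2-\mu_\sigma^2}{4\zeta}\,C_\ell^*C_\ell\, g,&
\cG_\ell\, g&=J_\ell X_\ell\, g,
\label{eq:defs}
\end{align}
and extend linearly. By \eqref{eq:algebra}, $W_\ell=\omega^{-1/2}\Pi X_\ell$.

The function $e^{-iE_2\omega}\omega^{-1/2}$ converges in $L^3+L^\infty$ as $\ell\to0$, and it vanishes at infinity. By the Sobolev and Rellich theorems, the operators $C_\ell$ are compact and converge in norm to $C_0$. The same then holds for $X_\ell$ and $W_\ell$. By Lemma~\ref{lem:trace}(iv) and the compactness of $X_0$, also $\cG_\ell\to\cG_0$ in norm.

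The next lemma is a resolvent formula of Krein's type; compare \cite{Pos}.

\begin{lemma}\label{lem:krein}
Let $\ell>0$ and $\zeta\in I$, and suppose that $1+2\lambda W_\ell(\zeta)$ is invertible. Then
\be
(h_\ell-\zeta)^{-1}=\Rf-2\lambda\,\cG_\ell(1+2\lambda W_\ell)^{-1}\cG_\ell^*,\qquad
\tau_\ell(h_\ell-\zeta)^{-1}=(1+2\lambda W_\ell)^{-1}\cG_\ell^* .
\label{eq:krein}
\ee
For all $\ell\geq0$ and $\zeta,\zeta'\in I$,
\be
\cG_\ell(\zeta)-\cG_\ell(\zeta')=(\zeta-\zeta')\Rf(\zeta')\cG_\ell(\zeta),\quad
W_\ell(\zeta)-W_\ell(\zeta')=(\zeta-\zeta')\cG_\ell(\zeta')^*\cG_\ell(\zeta).
\label{eq:resid}
\ee
\end{lemma}

\begin{proof}
Let $\ell>0$. Let $v$ be a Schwartz function parallel to $e_\sigma$, and let $q=(\vp^2+\kappa^2)v$. By \eqref{eq:algebra}, $\eta_2v=(\va_1\cdot\vp+\sigma m_2\beta_1)v$. Using $2(E_1E_2-\kappa^2)=\zeta^2-m_1^2-m_2^2$, we obtain
\[
Y_\sigma v=(\eta_1+E_1)(\eta_2+E_2)v-q,\qquad (\eta_1-\eta_2)q=\mu_\sigma\beta_1q .
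\]
Since $\eta_k^2-E_k^2=\vp^2+\kappa^2$, this gives
\[
(\eta_1-E_1)Y_\sigma v=(\zeta-\mu_\sigma\beta_1)q,\qquad (\eta_2-E_2)Y_\sigma v=(\zeta+\mu_\sigma\beta_1)q .
\]
Next, $(B_2\va_1-B_1\va_2)\cdot\vw=B_2-B_1$. Together with \eqref{eq:algebra2}, this yields
\[
(L-\zeta B_2)\,e^{iE_2\omega}Y_\sigma v=e^{iE_2\omega}\big[B_2(\eta_1-E_1)+B_1(\eta_2-E_2)\big]Y_\sigma v=2\zeta\,e^{iE_2\omega}q .
\]
Hence $(L-\zeta B_2)Xg=\omega^{-1/2}g$ for $g\in C_c^\infty\cap\mathfrak x$. By Lemma~\ref{lem:trace}(iii),
\[
\langle\cG g,(\hf-\zeta)\xi\rangle=\langle\tau^*g,\xi\rangle\qquad\text{for all }\xi\in\mathscr E .
\]
For such $g$ we have $\tau^*g\in\hh$, and $\mathscr E$ is a core for $\hf$ by Lemma~\ref{lem:sa} with $\Gamma=0$. So $\cG g=\Rf\tau^*g$. By density this holds for all $g\in\mathfrak x$.

The map $\tau$ is continuous from $\hh$ to $L^2_\loc$. It follows that $\tau\Rf=\cG^*$ on $\hh$, and $\tau\cG=W$ because $T\cG=X$. The resolvent identity now gives \eqref{eq:resid}. The case $\ell=0$ of \eqref{eq:resid} follows by norm convergence.

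Finally, let $f\in\hh$, $g=(1+2\lambda W)^{-1}\cG^*f$ and $\phi=\Rf f-2\lambda\cG g$. Then $\tau\phi=g$ and
\[
(\hf-\zeta)\phi=f-2\lambda\tau^*g=f-\widehat V\phi .
\]
By Lemma~\ref{lem:sa}, $\phi\in D(h_\ell)$ and $(h_\ell-\zeta)\phi=f$. A surjective self-adjoint operator is injective, so \eqref{eq:krein} follows.
\end{proof}

The nonzero eigenvalues $\nu$ of $C_0^*C_0$ on scalar functions correspond to the $H^1$ solutions of $(-\Delta+\kappa^2)v=v/(\nu r)$. By the hydrogen spectrum, they are $\nu=1/(2n\kappa)$, with multiplicity $n^2$. Hence $1+2\lambda W_0(\zeta)$ fails to be invertible exactly when
\be
\lambda\,(\zeta^2-\mu_\sigma^2)=-4n\,\kappa\,\zeta\qquad\text{for some }\sigma=\pm1,\ n\geq1 .
\label{eq:quant}
\ee
This happens for countably many $\zeta$ only. Fix any other $\zeta_0\in I$. By \eqref{eq:krein}, $R_\ell:=(h_\ell-\zeta_0)^{-1}$ exists for small $\ell$ and converges in norm to a bounded self-adjoint operator $R$. This operator is given by the first formula of \eqref{eq:krein} with $\ell=0$. The operators $\tau_\ell R_\ell$ converge in norm too. It remains to show that no states escape to infinite energy in the limit.

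\begin{lemma}\label{lem:inj}
$R$ is injective.
\end{lemma}

\begin{proof}
Let $Rf=0$. Since $R$ commutes with rotations, we may work in one sector. Let $A$ denote $L+V$ at $\ell=0$, that is,
\[
A=2Q_2^-\eta_1+2Q_1^-\eta_2+2\lambda\Pi/r .
\]
It is symmetric on $C_c^\infty(\R^3\setminus\{0\})$, and $Q^{++}A=0$ by \eqref{eq:algebra2}.

Suppose that $\Xi\in C_c^\infty(\R^3\setminus\{0\})$ satisfies $Q^{-+}A\Xi=0$. Then $Q_2^+A\Xi=0$, and so $Q_2^+(L+V)\Xi=O(\ell^2)$ for $\ell>0$. On the support of $\Xi$ we have $B_2^{-1}\leq Q_2^-+O(\ell^{-2})Q_2^+$. Therefore
\[
\|h_\ell J_\ell\Xi\|^2=\big\langle(L+V)\Xi,\,B_2^{-1}(L+V)\Xi\big\rangle
\]
stays bounded as $\ell\to0$. It follows that
\[
\langle f,J_0\Xi\rangle=\lim_{\ell\to0}\big\langle R_\ell f,(h_\ell-\zeta_0)J_\ell\Xi\big\rangle=0 .
\]
Thus $\Theta:=J_0^*f=2Q_2^-T_0f\in\hh$ is orthogonal to every such $\Xi$.

Write $\Xi=\Xi^{+-}+\Xi^{-+}+\Xi^{--}$ with $\Xi^{\epsilon\epsilon'}\in\ran Q^{\epsilon\epsilon'}$. The condition on $\Xi$ reads
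\be
A_1\Xi^{+-}+A_2\Xi^{-+}+A_3\Xi^{--}=0,
\label{eq:constraint}
\ee
where $A_1,A_2,A_3$ are the corresponding blocks of $Q^{-+}A$. The block $A_3=2Q^{-+}\eta_2Q^{--}$ contains no radial derivative, and
\[
\beta_2A_3=2m_2Q^{--}-2Q^{--}\beta_2\,\va_2\cdot\vp\;Q^{--}.
\]
The last term is antisymmetric. In the sector, $A_3$ is therefore an invertible matrix that depends smoothly on $r>0$, with $\|A_3^{-1}\|\leq1/(2m_2)$. So $\Xi^{+-}$ and $\Xi^{-+}$ can be chosen freely, and \eqref{eq:constraint} then determines $\Xi^{--}$.

First take $\Xi^{+-}=0$. The orthogonality shows that $y=(A_3^{-1})^*Q^{--}\Theta\in\hh$ solves $A_2y=0$. The block $A_2$ is symmetric, with radial derivative term $2i\partial_r$. So it equals $2ir^{-1}\partial_r\,r$ plus a Hermitian matrix, and $r^2\|y(r)\|^2_{L^2(S^2)}$ is constant in $r$. As $y$ is square integrable, $y=0$, that is, $Q^{--}\Theta=0$. Taking $\Xi^{+-}$ arbitrary now gives $Q^{+-}\Theta=0$. Thus $\Theta=0$, and $f=0$ by Lemma~\ref{lem:trace}(ii).
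\end{proof}

Consequently $h_0:=\zeta_0+R^{-1}$ is self-adjoint, and $h_\ell\to h_0$ in the norm resolvent sense.

To see that $h_0$ is invariant, let $\phi\in D(h_0)$ and $\phi_\ell=R_\ell(h_0-\zeta_0)\phi$. Then $\phi_\ell\to\phi$ and $h_\ell\phi_\ell\to h_0\phi$. Hence $\pi\phi_\ell\to\pi\phi$, and $h_\ell\pi\phi_\ell=(\pi^*)^{-1}h_\ell\phi_\ell\to(\pi^*)^{-1}h_0\phi$. Resolvent convergence gives $\pi\phi\in D(h_0)$ and $\pi^*h_0\pi\phi=h_0\phi$.

\paragraph{Part (a).} Let $H_0=\va_1\cdot\vP+h_0$. For each $\vP$ the term $\va_1\cdot\vP$ is bounded. So $e^{-itH_\ell}\to e^{-itH_0}$ strongly on each fiber and, by dominated convergence, on $\HH$. The convergence is locally uniform in $t$.

Let $\Phi_\ell$ and $\Phi$ be the corresponding evolutions of $\varphi_0$. As distributions in $x_1$,
\[
g_\ell:=\tau_\ell\Phi_\ell=\tau_\ell R_\ell\,(i\alpha_1^\mu\partial_\mu-\zeta_0)\Phi_\ell .
\]
The right side is a sum of derivatives, of order at most one, of functions that converge in $L^2_\loc(\M,\mathfrak x)$. Call its limit $g$. Then
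\[
F_\ell=2i\lambda\,\omega^{-1/2}g_\ell\,\delta(z^0-\omega)\ \longrightarrow\ F=2i\lambda\,r^{-1/2}g\,\delta(z^0-r).
\]
All these distributions are supported in $\{z^0\geq r\}$. By \eqref{eq:solution}, $\psi_\ell$ therefore converges to $\psi=u_\Phi+\cS_2^\adv\cS_1^\ret F$. In particular, $\psi=u_\Phi$ on spacelike configurations, and $\cD_2\psi=\cS_1^\ret F$.

In the limit, \eqref{eq:reduced} becomes $(i\alpha_1^\mu\partial_\mu-\hf)\Phi=2\lambda\tau_0^*g$. Lemma~\ref{lem:ret} with $\ell=0$ and $\rho=2\lambda r^{-1/2}g$ now gives $\cD_1\psi=\cS_2^\ret F$.

We also record the formula announced after the theorem. Put $\psi_\ell^\pm=\theta(\pm s)\psi_\ell$. By \eqref{eq:system2} and \eqref{eq:coords},
\[
\cD_1\psi_\ell^+=iB_1\psi_\ell\,\delta(s),\qquad \cD_2\psi_\ell^-=iB_2\psi_\ell\,\delta(s).
\]
Since $\Pi(B_1+B_2)=2\Pi$, we get $F_\ell=\lambda\omega^{-1}\Pi(\cD_1\psi_\ell^++\cD_2\psi_\ell^-)$. Moreover, $\psi_\ell^-$ converges to $\psi^-=\theta(r-z^0)u_\Phi$, the part of $\psi$ outside the future cone. With $\psi^+=\psi-\psi^-$ we conclude that
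\be
\beta_1\beta_2K_0\psi=\frac\lambda r\,\Pi\,(\cD_1\psi^++\cD_2\psi^-)\qquad\text{for }z\neq0 .
\label{eq:product}
\ee
Where $\psi$ is continuous, the same computation shows that the right side is $2i\lambda r^{-1}\Pi\psi\,\delta(z^0-r)$.

\paragraph{Part (b).} Lemma~\ref{lem:cov} applies to $h_0$. It gives \eqref{eq:born} and a unitary representation $U_0$. Fix $(a,\Lambda)$. As $\Phi_\ell'\to\Phi'$ in $L^2_\loc(\M,\hh)$, every weak limit point of $U_\ell\varphi_0$ evolves under $H_0$ into $\Phi'$, and hence equals $U_0\varphi_0$. The norms agree, so $U_\ell\varphi_0\to U_0\varphi_0$ strongly. The proof of (a) also covers $\ell$-dependent data that converge in $\HH$. Hence $\psi'=\lim\psi_\ell'$ is the light cone solution with data $U_0\varphi_0$.

\paragraph{Part (c).} The fiber of $H_0$ at $\vP=0$ is $h_0$. Let $\zeta\in I$. The equation $h_0\phi=\zeta\phi$ is equivalent to $\phi=(\zeta-\zeta_0)R\phi$. By the formula for $R$, this is in turn equivalent to the existence of $g\in\mathfrak x$ with
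\[
\phi-(\zeta-\zeta_0)\Rf(\zeta_0)\phi=\cG_0(\zeta_0)g,\qquad
\big(1+2\lambda W_0(\zeta_0)\big)g=-2\lambda(\zeta-\zeta_0)\,\cG_0(\zeta_0)^*\phi .
\]
The second equation determines $g$ from $\phi$. By \eqref{eq:resid}, the first one says that $\phi=\cG_0(\zeta)g$, and the second one then says that $(1+2\lambda W_0(\zeta))g=0$. So $\ker(h_0-\zeta)$ and $\ker(1+2\lambda W_0(\zeta))$ have the same dimension.

For $\lambda<0<\zeta$, condition \eqref{eq:quant} forces $\sigma=+1$. It then reduces to
\[
\lambda^2(\zeta^2-\mu_+^2)=4n^2(\mu_-^2-\zeta^2).
\]
This is \eqref{eq:balmer}, and the multiplicity is $n^2$. Finally, by \eqref{eq:pialpha} and invariance, $\pi(\Lambda)$ maps $\ker(h_0-M_n)$ bijectively onto $\ker(h_0+\va_1\cdot\vP-P^0)$, where $(P^0,\vP)=\Lambda(M_n,\mathbf 0)$. \qed

\subsection{Proof of Theorem \ref{thm:nr}}

Let $T$ be the trace operator for the mass $m_2c$, acting in the variable $\vz$, and put $\widetilde T=e^{-im_2c\,\omega}T$. Write
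\[
\vp_k=-i\nabla_k,\qquad \widetilde H_k=c\,\va_k\cdot\vp_k+(\beta_k-1)m_kc^2,\qquad \widetilde H=H_\ell^{(c)}-(m_1+m_2)c^2 .
\]
Lemma~\ref{lem:trace}(iii) and the identity $(B_2\va_1-B_1\va_2)\cdot\vw=B_2-B_1$ give
\be
B_2\widetilde T\widetilde H\widetilde T^{-1}=B_2\widetilde H_1+B_1\widetilde H_2+V\qquad\text{on }C_c^\infty(\R^6).
\label{eq:nr1}
\ee

Let $\xi=P_\uparrow\xi\in C_c^\infty(\R^6)$. In Fourier space one sees that $e^{i\tau(\eta_2-m_2c)}\xi\to\xi$ in every Sobolev norm, uniformly for bounded $\tau$. So $\widetilde T\xi\to\xi$ locally uniformly. Because $P_\uparrow B_kP_\uparrow=P_\uparrow$, we have
\[
\|\widetilde T^{-1}\xi\|=\|\xi\|,\qquad \langle\widetilde T^{-1}\xi,\xi\rangle=\langle\xi,B_2\widetilde T\xi\rangle\to\|\xi\|^2 .
\]
Hence $\widetilde T^{-1}\xi\to\xi$. The same holds with $H_{\rm S}\xi$ in place of $\xi$.

For $\xi_2\in C_c^\infty(\R^6)$, to be chosen below, put
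\[
\Xi_c=\Big(1+\frac{\va_1\cdot\vp_1}{2m_1c}\Big)\Big(1+\frac{\va_2\cdot\vp_2}{2m_2c}\Big)\xi+c^{-2}\xi_2 .
\]
Since $\widetilde H_k\big(1+\frac{\va_k\cdot\vp_k}{2m_kc}\big)\xi=\frac{\vp_k^2}{2m_k}\xi$, we find
\be
(B_2\widetilde H_1+B_1\widetilde H_2+V)\Xi_c=\Big(B_2\frac{\vp_1^2}{2m_1}+B_1\frac{\vp_2^2}{2m_2}+V\Big)\xi-\mathcal M\xi_2+O(c^{-1}).
\label{eq:nr2}
\ee
The error is uniform and has fixed compact support, and
\[
\mathcal M=m_1B_2(1-\beta_1)+m_2B_1(1-\beta_2).
\]
This smooth matrix function is a sum of two nonnegative terms, and its kernel is $\ran P_\uparrow$ at every point. The first term on the right of \eqref{eq:nr2} has the same $P_\uparrow$ component as $B_2H_{\rm S}\xi$. We can therefore choose $\xi_2$ so that the right side of \eqref{eq:nr2} equals $B_2H_{\rm S}\xi+O(c^{-1})$.

By \eqref{eq:nr1}, the vectors $\xi_c=\widetilde T^{-1}\Xi_c$ then satisfy $\xi_c\to\xi$ and $\widetilde H\xi_c\to H_{\rm S}\xi$. The functions $\xi$ form a core for $H_{\rm S}$ in $P_\uparrow\HH$. Thus
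\[
(\widetilde H\pm i)^{-1}\varphi_0\to(H_{\rm S}\pm i)^{-1}\varphi_0\qquad\text{for all }\varphi_0\in P_\uparrow\HH .
\]
By the Stone--Weierstrass theorem, $f(\widetilde H)\varphi_0\to f(H_{\rm S})\varphi_0$ for every continuous $f$ vanishing at infinity. Apply this to $f$ and to $e^{-it\,\cdot}f$, where $f$ is chosen so that $f(H_{\rm S})\varphi_0$ is close to $\varphi_0$. Unitarity then gives the claim. \qed

\section{Conclusion and outlook}\label{sec:outlook}

With a retarded kernel, the multi-time integral equation defines an interacting quantum dynamics of two Dirac particles on all of Minkowski spacetime. The wave function transforms covariantly, its density is positive and normalized on every Cauchy surface, and the electromagnetic coupling reproduces the Coulomb force. No beginning of time is needed. For the equal-chirality coupling, the interaction can be placed exactly on the light cone, and the bound state masses can be computed at every coupling strength.

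The following problems are not solved here.
\begin{itemize}
\item \emph{The full electromagnetic matrix at $\ell=0$.} For $\Gamma_{\rm em}$ our results require $\ell>0$, and we take $\ell\to0$ only after $c\to\infty$. Unlike $\Gamma_{\rm ch}$, this matrix couples to the components $Q^{++}\psi$. These carry no flux through the light cone for either particle, and our estimates do not control them in the limit.
\item \emph{Time-symmetric kernels and $N$ particles.} The kernel \eqref{eq:kernel} distinguishes the two particles. The union of both sheets of the hyperboloid is not achronal, so the reduction does not apply to the symmetric kernel. For three or more particles it is unclear what should replace the surface $\{s=0\}$.
\item \emph{Scattering.} The interaction has long range, so a scattering theory will need modified wave operators. The explicit resolvent \eqref{eq:krein} is a natural starting point for the light cone model.
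\end{itemize}

\end{document}
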